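\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathsf N}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\n}{\mathsf n}
\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[R\'enyi entropy power inequalities]{R\'enyi entropy power inequalities\\ of order less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove entropy power inequalities of every R\'enyi order $q\in(0,1)$ for independent random vectors in $\R^d$ with arbitrary densities. The linear inequality holds with a constant independent of the number of summands exactly when $q>d/(d+2)$, and we compute the best constant on an interval of orders above this threshold. For every $q$, an explicit power of the entropy power is superadditive, and Shannon's inequality is recovered as $q\to1$. If $q\le1-2/d$, this power is optimal, and we find the exact infimum of the entropy of a sum in terms of the entropies of the summands. It is approached by densities which develop a Dirac mass.
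\end{abstract}

\keywords{Entropy power inequality; R\'enyi entropy; Carlson--Levin inequality; symmetrization; concentration; optimal constants; central limit theorem.}
\subjclass[2020]{Primary: 94A17; Secondary: 26D15, 60E15, 60F05.}
\maketitle

\section{Introduction}

Let $0<q<1$. The R\'enyi entropy power of a random vector $X$ in $\R^d$ with density $f$ is
$$
\N(X):=\left(\int_{\R^d}f(x)^q\,dx\right)^{\frac2{d\,(1-q)}}\in(0,+\infty]\,.
$$
Our problem is to find how small this quantity can be for a sum of independent vectors. For $k\ge2$ we set
$$
\C_{d,q,k}:=\inf\frac{\N(X_1+\dots+X_k)}{\N(X_1)+\dots+\N(X_k)}\qquad\text{and}\qquad\C_{d,q}:=\inf_{k\ge2}\C_{d,q,k}\,,
$$
where the first infimum runs over all independent $X_1,\dots,X_k$ which have densities and finite entropy powers. Two exponents will be used throughout,
$$
s:=\frac{d\,(1-q)}{2\,q}\qquad\text{and}\qquad b:=\frac q{1-q}=\frac d{2\,s}\,.
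$$
With $\|f\|_q:=(\int f^q\,dx)^{1/q}$ we have $\N(X)=\|f\|_q^{1/s}$. The answer depends on the position of $s$ with respect to $1$, and $s<1$ means $q>d/(d+2)$.

\begin{theorem}\label{main}
Let $d\ge1$ and $q\in(0,1)$. The best constant in the inequality
\begin{equation}\label{EPI}
\N(X_1+\dots+X_k)\ge\C_{d,q}\,\big(\N(X_1)+\dots+\N(X_k)\big)
\end{equation}
is positive if and only if $q>d/(d+2)$, and $\lim_{q\to1}\C_{d,q}=1$. For $q>d/(d+2)$ one has
$$
\C_{d,q}\le\K_{d,q}:=\frac{(1-s)^{\frac1s-1}}{b\,q^{\frac1{1-q}}}\left(\frac{\Gamma(b)}{\Gamma\big(b-\frac d2\big)}\right)^{\frac2d},
$$
and there is a $q_d>d/(d+2)$ such that $\C_{d,q}=\K_{d,q}$ whenever $d/(d+2)<q\le q_d$.
\end{theorem}

The number $\K_{d,q}$ is the ratio of the entropy powers of a Gaussian and of a Barenblatt profile $(1+|x|^2)^{-1/(1-q)}$, normalized so as to have the same mass and the same second moment. When~\eqref{EPI} degenerates we also obtain the exact rate: by Proposition~\ref{validity}, $\C_{d,q,k}$ is of order $(\log k)^{-2/d}$ if $s=1$ and of order $k^{1/s-1}$ if $s>1$.

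There is a second form of the inequality, with constant $1$, which holds for all orders.

\begin{theorem}\label{power}
Let $d\ge1$, $q\in(0,1)$ and $\alpha:=s\,\big\lceil\frac2{d\,(1-q)}\big\rceil$, so that $\frac1q\le\alpha<\frac1q+s$. Then
\begin{equation}\label{EPIalpha}
\N(X_1+\dots+X_k)^\alpha\ge\N(X_1)^\alpha+\dots+\N(X_k)^\alpha
\end{equation}
for all independent random vectors with densities. The inequality fails for any positive exponent smaller than $\max\{1,s\}$.
\end{theorem}

Since $1/q=1+2s/d$, the exponent $\alpha$ is always within a factor $4$ of the best one, and it tends to $1$ as $q\to1$. If $q\le1-2/d$, then $\alpha=s$ is optimal. More is true in this range, which for a given order contains all but finitely many dimensions.

\begin{theorem}\label{sharp}
Let $d\ge3$, $0<q\le1-2/d$, $k\ge2$ and $A_1,\dots,A_k>0$. Then
$$
\inf\big\{\|f_1*\dots*f_k\|_q\,:\,f_i\ge0\,,\ \|f_i\|_1=1\,,\ \|f_i\|_q=A_i\big\}=A_1+\dots+A_k
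$$
and the infimum is not attained. In particular, $\C_{d,q,k}=k^{1/s-1}$.
\end{theorem}

Thus two different mechanisms produce the optimal constants. In Theorem~\ref{main} it is the central limit theorem. In Theorem~\ref{sharp} it is \emph{concentration}: almost all the mass of each $f_i$ collapses to a point. We do not determine $\C_{d,q}$ for $q_d<q<1$, nor the best exponent in~\eqref{EPIalpha} for $q>1-2/d$, and our value of $q_d$ is not explicit.

\medskip
For $q=1$, inequality~\eqref{EPI} with constant $1$ is the \emph{entropy power inequality} of C.E.~Shannon and A.J.~Stam~\cite{Sh,St}. Its analogue of order $0$ is the Brunn--Minkowski inequality, see~\cite{DCT}. Orders $q>1$ can be treated with the sharp Young inequality. In this way S.~Bobkov and G.~Chistyakov proved~\eqref{EPI} in~\cite{BC}, with constants later improved in~\cite{RS}, and S.~Bobkov and A.~Marsiglietti proved~\eqref{EPIalpha} with the exponent $(q+1)/2$ in~\cite{BM}, later improved in~\cite{Li}. For optimal constants and stability when $q=\infty$, see~\cite{MMX2,BRT}.

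The case $0<q<1$ was left as an open problem in~\cite{BC,RS,MMX1,Li}. The converse Young inequality of~\cite{BL} only involves entropies of the summands of orders larger than $q$, and these do not control the entropy of order $q$. The known results therefore restrict the densities. A.~Marsiglietti and J.~Melbourne obtained both forms of the inequality for log-concave densities in~\cite{MM}, where uniform distributions on compact sets are also considered; see~\cite{Ri} for another proof. The closest work to ours is~\cite{LMM}, by J.~Li, A.~Marsiglietti and J.~Melbourne. They cover densities of which a suitable negative power is convex. They also show that no constant independent of the dimension exists in~\eqref{EPI}, by a central limit argument which gives $\C_{d,q}=0$ for $q<d/(d+2)$. To our knowledge, neither~\eqref{EPI} with a positive constant nor~\eqref{EPIalpha} with a finite exponent was known for general densities, for any $d$ and any $q\in(0,1)$.

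L.~Wang and M.~Madiman conjectured in~\cite[Conjecture~IV.3]{WM} that, for $q>d/(d+2)$, Barenblatt profiles minimize the entropy of the sum when the entropies of the summands are prescribed. This is false in general by~\cite{JLPP}. Theorem~\ref{main} shows that, for $q\le q_d$, these profiles nevertheless give the best constant in~\eqref{EPI} in the limit $k\to\infty$. Theorem~\ref{sharp} solves the same minimization problem for $q\le1-2/d$.

\medskip
Our starting point is the work of J.A.~Carrillo, M.G.~Delgadino, J.~Dolbeault, R.L.~Frank and F.~Hoffmann~\cite{CDDFH} on reverse Hardy--Littlewood--Sobolev inequalities. There, symmetrization reduces a lower bound on an interaction energy to the Carlson--Levin inequality, which estimates $\int f^q\,dx$ by the mass and one moment. The obstructions come from Dirac masses, which contribute to the mass but not to $\int f^q\,dx$. We follow this scheme, and both thresholds of~\cite{CDDFH} reappear: $d/(d+2)$, which belongs to the second moment, and $1-2/d$.

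The additional difficulty is that $\N(X_1+\dots+X_k)$ does not control any second moment. We get around it by duality. The quasi-norm of the density of the sum $S$ is written as an expectation $\E\,G(S)$, which is then shared among the summands according to the ratios $|X_i|^2/\sum_j|X_j|^2$. The Carlson--Levin argument is applied to these bounded ratios instead of $|X_i|^2$. For $q\le1-2/d$, Newton's theorem shows that the sharing costs nothing.

\medskip
In Section~\ref{Sec:Validity} we determine the range of validity of~\eqref{EPI}. Theorems~\ref{power} and~\ref{sharp} are proved in Section~\ref{Sec:Super}. The optimal constant is identified in Section~\ref{Sec:Constant}, with the help of a local limit estimate proved in Appendix~\ref{Appendix}. We denote by $B_r$ the centered ball of radius $r$ and set $\omega_d:=|B_1|$. The letter $Z$ stands for a standard Gaussian vector, and $\n:=\N(Z)=2\pi\,q^{-1/(1-q)}$.

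\section{Entropy power inequality}\label{Sec:Validity}

If $s<1$, then $2b>d$ and we can define
\begin{equation}\label{L}
L:=\int_{\R^d}\big(1-s+s\,|x|^2\big)^{-b}\,dx=(1-s)^{-b}\left(\frac{\pi\,(1-s)}s\right)^{\frac d2}\frac{\Gamma\big(b-\frac d2\big)}{\Gamma(b)}\,.
\end{equation}
In terms of this integral, $\K_{d,q}=\n/\big(d\,L^{2/d}\big)$.

\begin{proposition}\label{validity}
Let $d\ge1$ and $k\ge2$. The following bounds hold with a constant $c>0$ depending only on $d$ and $q$.
\begin{enumerate}
\item If $q<d/(d+2)$, then $c\,k^{1/s-1}\le\C_{d,q,k}\le k^{1/s-1}$.
\item If $q=d/(d+2)$, then $c\,(\log k)^{-2/d}\le\C_{d,q,k}\le c^{-1}\,(\log k)^{-2/d}$.
\item If $q>d/(d+2)$, then $\big((d+1)\,e^{1/s}\,L/\omega_d\big)^{-2/d}\le\C_{d,q}\le\K_{d,q}$.
\end{enumerate}
\end{proposition}

We first record the classical duality on which the Carlson--Levin inequality rests; see~\cite{Le}, \cite[Lemma~5]{CDDFH} and, in the language of entropies,~\cite{LYZ}. Weights take values in $[0,+\infty]$, and $0\cdot\infty=0$.

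\begin{lemma}\label{dual}
Let $X$ have density $f$.
\begin{enumerate}
\item Let $g$ be a weight on $\R^d$, which may depend measurably on a random parameter independent of $X$. If $0<K<\infty$ and $\int g^{-b}\,dx\le K$ almost surely, then
\begin{equation}\label{Holder}
\|f\|_q\le K^{1/b}\,\E\,g(X)\,.
\end{equation}
The inequality is strict if $\E\,g(X)<\infty$ and $\int g^{-b}\,dx<K$ almost surely.
\item If $\|f\|_q<\infty$, the \emph{dual weight} $G:=(f/\|f\|_q)^{q-1}$ of $X$ satisfies $\int G^{-b}\,dx=1$ and $\E\,G(X)=\|f\|_q$.
\item \emph{(Carlson--Levin inequality)} If $s<1$, then $\N(X)\le L^{2/d}\,\E|X|^2$. Equality holds for the probability density $L^{-1}\,(1-s+s\,|x|^2)^{-b-1}$, whose second moment is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $\E\,g(X)<\infty$. For almost every value of the parameter, H\"older's inequality gives $\int f^q\le(\int g\,f)^q\,(\int g^{-b})^{1-q}$. We take the power $1/q$ and average. Part (2) is a direct computation.

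For (3), scale $X$ so that $\E|X|^2=1$ and use~\eqref{Holder} with $g=1-s+s\,|x|^2$. From $\int\nabla\cdot(x\,g^{-b})\,dx=0$ and $2sb=d$ we get $\int|x|^2\,g^{-b-1}\,dx=L$, hence also $\int g^{-b-1}\,dx=L$. Since $q\,(b+1)=b$, the density $g^{-b-1}/L$ has entropy power $L^{2/d}$.
\end{proof}

The next construction uses an approximate Dirac mass, as in the proof of~\cite[Proposition~4]{CDDFH}.

\begin{lemma}\label{dirac}
Let $d\ge1$, $q\in(0,1)$, $A_1,\dots,A_k>0$ and $A:=\sum_iA_i$. For all large $R$ there are probability densities $f_i$, depending on $R$, with $\|f_i\|_q=A_i$ and
$$
\limsup_{R\to\infty}\|f_1*\dots*f_k\|_q\le A\,.
$$
\end{lemma}

\begin{proof}
A nonnegative function of mass $\mu$ supported in $B_r$ has quasi-norm at most $\mu\,|B_r|^{1/b}$, with equality for multiples of $u_r:=\1_{B_r}/|B_r|$. Let
$$
f_i:=(1-\epsilon_i)\,u_{1/R}+\epsilon_i\,u_R\,.
$$
For large $R$ we have $\|f_i\|_q<A_i$ if $\epsilon_i=0$, and $\|f_i\|_q\ge A_i$ if $\epsilon_i=A_i\,|B_R|^{-1/b}<1$. We choose an intermediate value for which $\|f_i\|_q=A_i$. Then $\epsilon:=\sum_i\epsilon_i\le A\,|B_R|^{-1/b}$.

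Expand the convolution and group the terms according to whether they contain no factor $u_R$, exactly one, or at least two. The three groups have masses at most $1$, $\epsilon$ and $\epsilon^2$, and are supported in balls of radii $k/R$, $R+k/R$ and $kR$. As $\|\cdot\|_q^q$ is subadditive,
$$
\|f_1*\dots*f_k\|_q^q\le|B_{k/R}|^{1-q}+A^q\,\big(1+k\,R^{-2}\big)^{d\,(1-q)}+(\epsilon\,A)^q\,k^{d\,(1-q)}\,,
$$
and the right side tends to $A^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{validity}. Upper bounds.]
In case (1) we apply Lemma~\ref{dirac} with $A_1=\dots=A_k=1$.

In case (2), let the $X_i$ have a density proportional to $|x|^{-d-2}\,\1_{\{1<|x|^2<k\}}$, and let $S$ be their sum. Up to factors bounded above and below in terms of $d$, the quantities $\N(X_1)$, $\E|X_1|^2$ and $\E|X_1|^4$ equal $(\log k)^{1+2/d}$, $\log k$ and $k$. Hence
$$
\E|S|^4\le k\,\E|X_1|^4+3\,k^2\,\big(\E|X_1|^2\big)^2\le C\,(k\,\log k)^2\,.
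$$
Here $s=1$ and $b=d/2$, so~\eqref{Holder} with $g=1+|x|^4/\E|S|^4$ yields $\N(S)\le C'\,k\,\log k$. This gives the claimed bound.

In case (3), let the $X_i$ have the optimal density of Lemma~\ref{dual}~(3). Then $S/\sqrt k$ converges in law to $Z/\sqrt d$, and all these vectors have second moment $1$. Expectations of continuous functions of at most quadratic growth therefore converge. Let $G$ be the dual weight of $Z/\sqrt d$ and apply~\eqref{Holder} with $g=\min\{G,M\,(1+|x|^2)\}$. We obtain
$$
\limsup_{k\to\infty}\N\big(S/\sqrt k\big)\le\left(1+M^{-b}\int_{\R^d}\big(1+|x|^2\big)^{-b}\,dx\right)^{\frac2d}\,\frac\n d\,.
$$
Since $\N(S/\sqrt k)=\N(S)/k$ and $\N(X_i)=L^{2/d}$, it remains to let $M\to\infty$.
\end{proof}

For all lower bounds we use the rearrangement inequality of~\cite[Main Theorem]{WM}, which derives from~\cite{Ro,BLL}. It states that for probability densities $f_i$, with symmetric decreasing rearrangements $f_i^*$, one has
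\begin{equation}\label{rearr}
\|f_1*\dots*f_k\|_q\ge\|f_1^**\dots*f_k^*\|_q\,.
\end{equation}
As $\|f_i^*\|_q=\|f_i\|_q$, we can work in the following \emph{symmetric setting}: $X_1,\dots,X_k$ are independent with symmetric non-increasing densities, their sum $S$ satisfies $\N(S)<\infty$, and $G$ is the dual weight of $S$. The density of $S$ is again symmetric non-increasing, see for instance~\cite[Section~2]{LMM}. So is the probability density $G^{-b}$, which implies
\begin{equation}\label{pointwise}
G(z)\ge\omega_d^{1/b}\,|z|^{2s}\quad\forall\,z\in\R^d\,.
\end{equation}
Moreover, for any random vector $Y$, Jensen's inequality gives
\begin{equation}\label{average}
\int_{\R^d}\big(\E\,G(x+Y)\big)^{-b}\,dx\le1\,.
\end{equation}

\begin{lemma}\label{share}
In the symmetric setting, let $\theta_i:=|X_i|^2/\sum_j|X_j|^2$. If $\Theta:(0,1]\to(0,\infty)$ is non-decreasing and $\E\big[\Theta(\theta_i)\,G(S)\big]\le\E\,G(S)$, then
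$$
\left(\frac{\N(X_i)}{\N(S)}\right)^{\frac d2}\le\kappa\,\frac{d\,(d+2)}4\int_0^1\Theta(t)^{-b}\,t^{\frac d2-1}\,dt+\Theta\big(\tfrac d{d+2}\big)^{-b}\quad\text{with}\quad\kappa:=e^{(1/s-1)_+}\,.
$$
\end{lemma}

\begin{proof}
Write $X_j=\rho_j\,\xi_j$, where $\rho_j=|X_j|$, the $\xi_j$ are uniform on the unit sphere, and all these variables are independent. If $\sum_ja_j^2=1$, then $Q:=|\sum_ja_j\,\xi_j|^2$ satisfies
$$
\E\,Q=1\quad\text{and}\quad\E\,Q^2=1+\frac4d\sum_{j<l}a_j^2\,a_l^2\le1+\frac2d\,.
$$
For $s<1$, H\"older's inequality gives $1\le\E\,Q^s\,(\E\,Q^2)^{1-s}$. For $s\ge1$ we have $\E\,Q^s\ge1$. In both cases, $(\E\,Q^s)^{-b}\le\kappa$.

Now freeze the radii $(\rho_j)_{j\neq i}$ and set
$$
Y:=\sum_{j\neq i}\rho_j\,\xi_j\,,\quad\rho^2:=\sum_{j\neq i}\rho_j^2\,,\quad t(x):=\frac{|x|^2}{|x|^2+\rho^2}\,,\quad g(x):=\Theta\big(t(x)\big)\,\E\,G(x+Y)\,.
$$
Since $|x+Y|$ has the same law as $\big|\,|x|\,\xi_i+Y\big|$, we deduce from~\eqref{pointwise} that
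$$
\big(\E\,G(x+Y)\big)^{-b}\le\frac\kappa{\omega_d}\,\big(|x|^2+\rho^2\big)^{-d/2}\,.
$$
The image of the measure $\omega_d^{-1}\,(|x|^2+\rho^2)^{-d/2}\,dx$ under $x\mapsto t(x)$ is $\frac d2\,t^{d/2-1}\,(1-t)^{-1}\,dt$. On the region $t\le d/(d+2)$ we have $(1-t)^{-1}\le(d+2)/2$, so the integral of $g^{-b}$ over this region is bounded by the first term in the statement. By~\eqref{average}, the integral over the complement is bounded by the second term.

When the radii are random again, $\E\,g(X_i)=\E[\Theta(\theta_i)\,G(S)]\le\N(S)^s$. We conclude by raising~\eqref{Holder} to the power $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{validity}. Lower bounds.]
The numbers $w_i:=\E[\theta_i\,G(S)]/\E\,G(S)$ are positive and add up to $1$. We apply Lemma~\ref{share} with an affine function $\Theta$ such that $\Theta(w_i)\le1$. Below, $C$ depends only on $d$ and $q$.

In case (1), take $\Theta(t)=t/w_i$. The integral converges because $b<d/2$, and we find $\N(X_i)\le C\,w_i^{1/s}\,\N(S)$. By concavity, $\sum_iw_i^{1/s}\le k^{1-1/s}$.

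In case (2), take $\Theta(t)=(1+t/w)/2$ with $w=\max\{w_i,1/k\}$. Since
$$
\int_0^1(1+t/w)^{-d/2}\,t^{d/2-1}\,dt\le w^{d/2}\,\big(\tfrac2d+\log k\big)\,,
$$
we find $\N(X_i)\le C\,(w_i+1/k)\,(\log k)^{2/d}\,\N(S)$, and we sum over $i$.

In case (3), take the Carlson--Levin weight $\Theta(t)=1-s+s\,t/w_i$. By~\eqref{L},
$$
\frac d2\int_0^\infty\Theta(t)^{-b}\,t^{d/2-1}\,dt=w_i^{d/2}\,\frac L{\omega_d}\,.
$$
The arithmetic-geometric mean inequality gives $\Theta(t)\ge(t/w_i)^s$, so $\Theta\big(\frac d{d+2}\big)^{-b}\le e\,w_i^{d/2}$. Finally $L\ge\omega_d$, because the integrand in~\eqref{L} is at least $1$ on $B_1$. Altogether,
$$
\left(\frac{\N(X_i)}{\N(S)}\right)^{\frac d2}\le\left(\frac{d+2}{2\,e}+1\right)e^{1/s}\,\frac L{\omega_d}\,w_i^{d/2}\le(d+1)\,e^{1/s}\,\frac L{\omega_d}\,w_i^{d/2}\,.
$$
We raise this to the power $2/d$ and sum over $i$.
\end{proof}

The last bound deteriorates as $q\to1$. This is repaired by the tensor power trick. Let $X^{(m)}\in\R^{md}$ consist of $m$ independent copies of $X$. With the entropy power on the left computed in dimension $md$,
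\begin{equation}\label{tensor}
\N\big(X^{(m)}\big)=\N(X)\,,
\end{equation}
and for independent vectors $\sum_iX_i^{(m)}$ has the law of $(\sum_iX_i)^{(m)}$.

\begin{corollary}\label{limit}
For any $d\ge1$, we have $\lim_{q\to1}\C_{d,q}=1$.
\end{corollary}

\begin{proof}
Gaussian summands show that $\C_{d,q}\le1$. If $s<1$, then $\eta(u):=u\,(1-s+s\,u)^{-1/s}\le1$, so that for $d\ge2$
$$
\frac L{\omega_d}=\frac d2\int_0^\infty\eta(u)^{d/2}\,\frac{du}u\le\frac d2\int_0^\infty\eta(u)\,\frac{du}u=\frac d2\,(1-s)^{-1/s}\,.
$$
We use this in dimension $D:=md$ with $m:=\lceil1/(2s)\rceil$, where $s$ is replaced by $s':=ms$. As $q\to1$, we have $D\to\infty$ and $s'\to1/2$. By~\eqref{tensor} and Proposition~\ref{validity},
$$
\C_{d,q}\ge\C_{D,q}\ge\Big(\tfrac12\,D\,(D+1)\,e^{1/s'}\,(1-s')^{-1/s'}\Big)^{-2/D}\longrightarrow1\,.
$$
\end{proof}

\section{Superadditivity and concentration}\label{Sec:Super}

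We next show that the concentrating densities of Lemma~\ref{dirac} cannot be beaten if $q\le1-2/d$, that is, if $b\le(d-2)/2$.

\begin{proposition}\label{super}
Let $d\ge3$ and $0<q\le1-2/d$. Any two probability densities on $\R^d$ satisfy
$$
\|f_1*f_2\|_q\ge\|f_1\|_q+\|f_2\|_q\,,
$$
and the inequality is strict if the left side is finite.
\end{proposition}

The proof rests on an improvement of~\eqref{average}. We obtain it by a Schur test, with $|x|^2$ as the comparison weight.

\begin{lemma}\label{newton}
Let $d\ge3$, $0<b\le(d-2)/2$ and $\rho>0$, and let $\xi$ be uniform on the unit sphere. If $G$ is a Borel weight with $\int G^{-b}\,dx=1$, then
$$
\int_{\R^d}\left(\frac{|x|^2}{|x|^2+\rho^2}\,\E\,G(x+\rho\,\xi)\right)^{-b}dx<1\,.
$$
\end{lemma}

\begin{proof}
Let $t(x):=|x|^2/(|x|^2+\rho^2)$ and $p:=2b/(d-2)\le1$. We have $(t\,\E\,G)^p\ge t\,\E\,G^p$. Replacing $G$ by $G^p$, we may therefore assume that $b=(d-2)/2$.

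\smallskip\noindent\emph{Step 1.} Fix $x$ with $|x|\notin\{0,\rho\}$ and let $z:=x+\rho\,\xi$. The random variable $|z|^2/(|x|^2+\rho^2)$ has mean $1$, and
$$
t(x)\,\E\,G(z)=|x|^2\,\E\left[\frac{|z|^2}{|x|^2+\rho^2}\,\frac{G(z)}{|z|^2}\right].
$$
Jensen's inequality for the convex function $v\mapsto v^{-b}$ gives
$$
\big(t(x)\,\E\,G(z)\big)^{-b}\le\Phi(x)\,\E\big[\,|z|^d\,G(z)^{-b}\big]\quad\text{with}\quad\Phi(x):=\frac{|x|^{2-d}}{|x|^2+\rho^2}\,.
$$
By Fubini's theorem, the integral in the statement is at most
$$
\int_{\R^d}G(y)^{-b}\,|y|^d\;\E\,\Phi(y-\rho\,\xi)\,dy\,.
$$
It is thus enough to prove that
\begin{equation}\label{schur}
\E\,\Phi(y-\rho\,\xi)<|y|^{-d}\quad\text{if}\quad|y|\notin\{0,\rho\}\,.
\end{equation}

\smallskip\noindent\emph{Step 2.} Newton's theorem states that $\E\,|y-\rho\,\xi|^{2-d}=\max\{|y|,\rho\}^{2-d}$. If $|y|<\rho$, the bound $\Phi(x)\le\rho^{-2}\,|x|^{2-d}$ shows that the left side of~\eqref{schur} is at most $\rho^{-d}<|y|^{-d}$.

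Let $|y|>\rho$. The law of $|y-\rho\,\xi|$ is symmetric in the two radii $|y|$ and $\rho$, and the Poisson kernel of the ball $B_{|y|}$ has mass $1$. Hence
$$
\E\,|y-\rho\,\xi|^{-d}=\frac{|y|^{2-d}}{|y|^2-\rho^2}\,.
$$
In other words, if the law of $\xi$ is tilted by the probability density $|y|^{d-2}\,|y-\rho\,\xi|^{2-d}$, then the non-constant variable $|y-\rho\,\xi|^{-2}$ has mean $1/(|y|^2-\rho^2)$. Now $\Phi(x)=|x|^{2-d}\,h(|x|^{-2})$, where $h(v):=v/(1+\rho^2\,v)$ is strictly concave. A second use of Jensen's inequality yields
$$
\E\,\Phi(y-\rho\,\xi)<|y|^{2-d}\,h\left(\frac1{|y|^2-\rho^2}\right)=|y|^{-d}\,.
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{super}]
By~\eqref{rearr} we may work in the symmetric setting with $k=2$. Write $X_2=\rho\,\xi$ with $\rho=|X_2|$. We apply Lemma~\ref{dual}~(1) to $X_1$ and to the weight
$$
g(x)=\frac{|x|^2}{|x|^2+\rho^2}\,\E_\xi\,G(x+\rho\,\xi)\,,
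$$
whose random parameter is $\rho$. By Lemma~\ref{newton},
$$
\|f_1\|_q<\E\left[\frac{|X_1|^2}{|X_1|^2+|X_2|^2}\,G(X_1+X_2)\right].
$$
The same holds with the indices exchanged. The two right sides add up to $\E\,G(S)=\|f_1*f_2\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Proposition~\ref{super} extends to $k$ densities by induction. Together with Lemma~\ref{dirac}, this gives the value of the infimum and shows that it is not attained. Since $s>1$, we deduce that
$$
\N(S)\ge\Big(\sum_i\N(X_i)^s\Big)^{1/s}\ge k^{1/s-1}\sum_i\N(X_i)\,,
$$
which matches the upper bound in Proposition~\ref{validity}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Let $m:=\big\lceil\frac2{d\,(1-q)}\big\rceil$ and $D:=md$. Then $D\ge2/(1-q)>2$, so Proposition~\ref{super} applies in $\R^D$. It says that in this dimension the entropy power raised to the exponent $D\,(1-q)/(2q)=ms=\alpha$ is superadditive. Applying this to $X_1^{(m)},\dots,X_k^{(m)}$ and using~\eqref{tensor}, we obtain~\eqref{EPIalpha}.

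Conversely, assume that~\eqref{EPIalpha} holds for $k=2$ with an exponent $\alpha'>0$. Two standard Gaussians give $2^{\alpha'}\ge2$, and Lemma~\ref{dirac} with $A_1=A_2=1$ gives $2^{\alpha'/s}\ge2$.
\end{proof}

\begin{remark}
(i) If the summands have finite second moments, all entropy powers in~\eqref{EPIalpha} are finite for $q$ close to $1$, and they converge to the Shannon entropy powers as $q\to1$. Since $\alpha\to1$, this section contains a proof of the Shannon--Stam inequality. Passing to a high dimension and symmetrizing is also the strategy of the proofs of that inequality in~\cite{SV,WM}.
\\[4pt]
(ii) As $s$ grows linearly with $d$, no exponent in~\eqref{EPIalpha} works in all dimensions. This differs both from the case $q>1$ in~\cite{BM} and from the log-concave case in~\cite{MM}.
\end{remark}

\section{Further results on the optimal constant}\label{Sec:Constant}

It remains to prove the last assertion of Theorem~\ref{main}. Note that $2b-d\to0_+$ as $q$ decreases to $d/(d+2)$.

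\begin{proposition}\label{exact}
For any $d\ge1$ there is an $\epsilon_d\in(0,1/2]$ such that $\C_{d,q}=\K_{d,q}$ if $0<2b-d\le\epsilon_d$.
\end{proposition}

The reason is that the integral~\eqref{L} is almost divergent in this regime. The argument of Lemma~\ref{share} only uses a bounded part of the domain of integration, and the unused tail can absorb all error terms. For this we need a sharp substitute for~\eqref{pointwise}.

In this section $1/2\le s\le1$. Then $q\ge1/3$, and $\n$ lies between two positive absolute constants. We denote by $U_1,U_2,\dots$ independent vectors, uniform on $B_{\sqrt{d+2}}$, whose covariance is the identity. Lemma~\ref{local} in the Appendix provides a constant $C_0$, depending only on $d$, such that
\begin{equation}\label{clt}
\N\Big(\sum_ja_j\,U_j\Big)\ge\n\,\Big(\sigma^2-\frac{C_0}\sigma\sum_ja_j^3\Big)\quad\text{with}\quad\sigma^2:=\sum_ja_j^2
\end{equation}
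for any finite family of positive numbers $a_j$. We need a version which remains useful when some $a_j$ is comparable to $\sigma$.

\begin{lemma}\label{orlicz}
There is a $\Lambda>0$, depending only on $d$, with the following property. Let $\phi(u):=u/(1+\Lambda\,\sqrt u)$. If $a_j>0$ and $\ell>0$ satisfy $\sum_j\phi(a_j^2/\ell)=1$, then $\N\big(\sum_ja_j\,U_j\big)\ge\n\,\ell$.
\end{lemma}

\begin{proof}
By scaling, $\ell=1$. The entropy power $\nu:=(d+2)\,\omega_d^{2/d}$ of $U_1$ is the same for all orders. As R\'enyi entropies are non-increasing in the order, the Shannon--Stam inequality gives $\N(\sum_ja_j\,U_j)\ge\nu\sum_ja_j^2$. So we may assume that $\sum_ja_j^2\le\n/\nu$.

Let $a_0:=1/(4\,C_0)$ and $J:=\{j:a_j\le a_0\}$. Then
$$
\sum_{j\notin J}\phi(a_j^2)\le\eta:=\frac\n{\nu\,\Lambda\,a_0}\,.
$$
We take $\Lambda\ge4\,C_0$ so large that $\eta\le1/2$, which ensures that $\sum_{j\in J}a_j^2\ge1/2$. For $0<a\le a_0$ we have $(1-2\,C_0\,a)\,(1+\Lambda\,a)\ge1$. Hence, by~\eqref{clt},
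$$
\N\Big(\sum_{j\in J}a_j\,U_j\Big)\ge\n\sum_{j\in J}a_j^2\,(1-2\,C_0\,a_j)\ge\n\sum_{j\in J}\phi(a_j^2)\,.
$$
If $J$ contains all indices, we are done. Otherwise we use Theorem~\ref{power}. Since $\alpha<4$, inequality~\eqref{EPIalpha} also holds with the exponent $4$, and
$$
\N\Big(\sum_ja_j\,U_j\Big)^4\ge\n^4\,(1-\eta)^4+\big(\nu\,a_0^2\big)^4\,.
$$
This is at least $\n^4$ if $\Lambda$ is large enough in terms of $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exact}]
Assume that $0<2b-d\le1/2$, so that $2/3\le s<1$. Constants $C$ will depend only on $d$. By Proposition~\ref{validity}, only the lower bound has to be proved, and we work in the symmetric setting. By the layer cake representation we can write $X_j=R_j\,U_j$, where the $R_j>0$ and the $U_j$ are all independent. We denote by $\E[\,\cdot\,|R]$ the conditional expectation given $R_1,\dots,R_k$.

\smallskip\noindent\emph{Step 1. The shares.} The function $\phi$ is increasing, concave and unbounded, and
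$$
\sqrt\lambda\,\phi(u)\le\phi(\lambda\,u)\le\lambda\,\phi(u)\quad\text{for}\quad\lambda\ge1\,.
$$
Define positive random variables $\ell$, $\ell_i$, $\psi_i$ and $u_i$ by
$$
\sum_j\phi\big(R_j^2/\ell\big)=1\,,\qquad\sum_{j\neq i}\phi\big(R_j^2/\ell_i\big)=1\,,\qquad\psi_i:=\phi\big(R_i^2/\ell\big)\,,\qquad u_i:=R_i^2/\ell_i\,.
$$
Then $\sum_i\psi_i=1$, and $\ell_i$ does not depend on $R_i$. With $\lambda=(1-\psi_i)^{-2}$ we have $\sum_{j\neq i}\phi(\lambda\,R_j^2/\ell)\ge1$, so $\ell_i\ge\ell/\lambda$. It follows that $\phi(u_i)\le\psi_i/(1-\psi_i)^2$, and hence $1/\phi(u_i)+2\ge1/\psi_i$. This means that
$$
\psi_i\ge\chi(u_i)\quad\text{with}\quad\chi(u):=\frac{\phi(u)}{1+2\,\phi(u)}=\frac u{1+\Lambda\,\sqrt u+2\,u}\,.
$$
The function $\chi$ is increasing and concave. Let $\chi_1(u):=\chi(\min\{u,1\})$, which is also concave, and $\delta:=\chi(2)-\chi(1)>0$. We have
\begin{equation}\label{budget}
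\chi_1(u_i)+\delta\,\1_{\{u_i>2\}}\le\psi_i\,.
\end{equation}
The numbers $w_i:=\E[\psi_i\,G(S)]/\E\,G(S)$ are positive and add up to $1$.

\smallskip\noindent\emph{Step 2. The weight.} Fix $i$ and write $w=w_i$. Freeze $(R_j)_{j\neq i}$, set $Y:=\sum_{j\neq i}R_j\,U_j$ and $u(x):=|x|^2/(d\,\ell_i)$, and define
$$
g(x):=(\n\,\ell_i)^s\,\Big(1-s+\frac sw\,\chi_1\big(u(x)\big)\Big)+\frac{s\,\delta}w\,\1_{\{u(x)>6\}}\,\E\,G(x+Y)\,.
$$
By~\eqref{Holder} and Lemma~\ref{orlicz}, we have $\E\,G(x+Y)\ge\N(Y)^s\ge(\n\,\ell_i)^s$ for every $x$. Therefore
$$
(\n\,\ell_i)^s\le\E[G(S)\,|R]\,.
$$
Since $\E[u(X_i)\,|R]=u_i$, concavity gives $\E[\chi_1(u(X_i))\,|R]\le\chi_1(u_i)$. Since $u(X_i)\le\frac{d+2}d\,u_i\le3\,u_i$, the last term of $g(X_i)$ vanishes unless $u_i>2$. Combining these facts with~\eqref{budget}, we obtain
$$
\E[g(X_i)\,|R]\le\Big(1-s+\frac sw\,\psi_i\Big)\,\E[G(S)\,|R]\,.
$$
By the choice of $w$, this implies
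\begin{equation}\label{mean}
\E\,g(X_i)\le\E\,G(S)=\N(S)^s\,.
\end{equation}

\smallskip\noindent\emph{Step 3. The integral of $g^{-b}$.} By~\eqref{average}, the region $u(x)>6$ contributes at most $(w/(s\,\delta))^b\le C\,w^b$. For $0<u\le6$ we have $\chi_1(u)\ge u/\big(1+3\,(\Lambda+3)\,\sqrt u\big)$, so that
$$
\Big(1-s+\frac sw\,\chi_1(u)\Big)^{-b}\le\big(1+C\,\sqrt u\big)\,\Big(1-s+\frac sw\,u\Big)^{-b}\le\Big(1-s+\frac sw\,u\Big)^{-b}+C\,w^b\,u^{\frac12-b}\,.
$$
We substitute $x=\sqrt{d\,\ell_i}\,y$. Because $2b-1\le d-1/2$, the integral of $|y|^{1-2b}$ over $\{|y|^2\le6\}$ is bounded in terms of $d$. Hence
\begin{equation}\label{almost}
\int_{\R^d}g^{-b}\,dx\le\Big(\frac d\n\Big)^{\frac d2}\left(\int_{\{|y|^2\le6\}}\Big(1-s+\frac sw\,|y|^2\Big)^{-b}dy+C_1\,w^b\right),
\end{equation}
where $C_1$ depends only on $d$. On the other hand, as $w\le1$,
$$
\int_{\{|y|^2>6\}}\Big(1-s+\frac sw\,|y|^2\Big)^{-b}dy\ge w^b\int_{\{|y|^2>6\}}\frac{dy}{|y|^{2b}}\ge\frac{6^{-1/4}\,d\,\omega_d}{2b-d}\,w^b\,.
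$$
We choose $\epsilon_d:=\min\big\{1/2,\,6^{-1/4}\,d\,\omega_d/C_1\big\}$. If $2b-d\le\epsilon_d$, the error term in~\eqref{almost} is dominated by this tail, and
$$
\int_{\R^d}g^{-b}\,dx\le\Big(\frac d\n\Big)^{\frac d2}\int_{\R^d}\Big(1-s+\frac sw\,|y|^2\Big)^{-b}dy=\Big(\frac{d\,w}\n\Big)^{\frac d2}L=\Big(\frac w{\K_{d,q}}\Big)^{\frac d2}\,.
$$
From~\eqref{Holder} and~\eqref{mean} we conclude that $\K_{d,q}\,\N(X_i)\le w_i\,\N(S)$, and we sum over $i$.
\end{proof}

Theorem~\ref{main} now follows from Proposition~\ref{validity}, Corollary~\ref{limit} and Proposition~\ref{exact}.

\appendix
\section{A local limit estimate}\label{Appendix}

Here we prove~\eqref{clt}. The method is the classical exponential tilting behind local limit theorems for large deviations, see~\cite{Rich}. Constants $c$ and $C$ are positive and depend only on $d$.

\begin{lemma}\label{local}
There is a $C_0>0$, depending only on $d$, such that~\eqref{clt} holds whenever $1/2\le s\le1$.
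\end{lemma}

\begin{proof}
By scaling, $\sigma=1$. Let $\epsilon:=\sum_ja_j^3$, $a_*:=\max_ja_j$ and $\delta:=1/(d+5)$. If $a_*^2>\delta$, then $\epsilon\ge\delta^{3/2}$ and~\eqref{clt} is trivial for $C_0\ge\delta^{-3/2}$. So we assume that $a_*^2\le\delta$.

For $\zeta=\beta+i\,\tau\in\mathbb C^d$, let $M(\zeta):=\E\,e^{\zeta\cdot U_1}$ and $M_0(\zeta):=\E\,e^{\zeta\cdot Z}$. We claim that for $|\beta|\le1$ and all $\tau\in\R^d$,
\begin{equation}\label{mgf}
\max\big\{|M(\zeta)|,|M_0(\zeta)|\big\}\le\frac{e^{|\beta|^2/2}}{\sqrt{1+c\,|\tau|^2}}\qquad\text{and}\qquad|M(\zeta)-M_0(\zeta)|\le C\,|\zeta|^3\,.
\end{equation}
The first bound is clear for $M_0$. For $M$, we start from
$$
M(\beta)=\sum_{n\ge0}\frac{(|\beta|^2/2)^n}{n!}\,\prod_{l=1}^n\frac{d+2}{d+2\,l}\le e^{|\beta|^2/2}\,.
$$
The function $\tau\mapsto M(\beta+i\,\tau)/M(\beta)$ is the characteristic function of the density proportional to $e^{\beta\cdot y}$ on $B_{\sqrt{d+2}}$. Uniformly in $|\beta|\le1$, these densities have bounded variation, bounded support and a non-degenerate covariance. The modulus of the characteristic function is therefore at most $C/|\tau|$, and at most $1-c\,|\tau|^2$ for small $\tau$. By continuity it stays away from $1$ on compact subsets of $\{|\beta|\le1,\ \tau\neq0\}$. This proves the first bound. The second one follows from Taylor's formula if $|\zeta|\le1$, and from the first one otherwise.

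Let $p$ and $\gamma$ be the densities of $\sum_ja_j\,U_j$ and of $Z$. By concavity of the logarithm, $1+c\,a_l^2\,|\tau|^2\ge(1+c\,\delta\,|\tau|^2)^{a_l^2/\delta}$, and $\sum_{l\neq j}a_l^2/\delta\ge d+4$ for each $j$. Fix $x$ with $|x|\le1/a_*$ and let $\zeta=x+i\,\tau$. Replacing one factor at a time and using~\eqref{mgf}, we find
$$
\Big|\prod_jM(a_j\,\zeta)-\prod_jM_0(a_j\,\zeta)\Big|\le C\,\epsilon\,|\zeta|^3\,e^{|x|^2/2}\,\big(1+c\,\delta\,|\tau|^2\big)^{-\frac{d+4}2}\,.
$$
The difference of the products is the Fourier transform of $y\mapsto e^{x\cdot y}\,(p(y)-\gamma(y))$, and the right side is integrable in $\tau$. So $p$ has a continuous version, and Fourier inversion at $y=x$ gives
$$
|p(x)-\gamma(x)|\le C\,\epsilon\,\big(1+|x|^3\big)\,\gamma(x)\,.
$$
If $|x|>1/a_*$, then $\epsilon\,|x|^3\ge1$. Taking $C\ge1$, we thus have $p\ge\big(1-C\,\epsilon\,(1+|x|^3)\big)_+\,\gamma$ on all of $\R^d$. Since $t^q\ge t$ on $[0,1]$ and $q\ge1/3$,
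$$
\int_{\R^d}p^q\,dx\ge\int_{\R^d}\big(1-C\,\epsilon\,(1+|x|^3)\big)\,\gamma^q\,dx\ge(1-C'\,\epsilon)\int_{\R^d}\gamma^q\,dx\,.
$$
The exponent $\frac2{d\,(1-q)}=\frac1{s\,q}$ lies in $[1,6]$, so Bernoulli's inequality yields $\N\big(\sum_ja_j\,U_j\big)\ge\n\,(1-6\,C'\,\epsilon)$.
\end{proof}

\end{document}
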